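\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The covering threshold of the tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to $O(n)$, the minimum vertex degree that forces every vertex of an $n$-vertex $3$-graph to lie in a tetrahedron. It is $\frac{19}{54}n^2+O(n)$, so the covering density of $K_4^{(3)}$ is $19/27$. Falgas-Ravry, Markstr\"om and Zhao found the construction, conjectured that it is optimal, and came within $7.4\times10^{-9}$ of its density using flag algebras. We deduce the result from a sharp statement about graphs: more than $19n^2/54$ edges force a vertex that lies in more than $4n^2/27$ triangles. The proof does not use a computer.
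\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $3$-graph, and let $c_1(n,F)$ be the largest minimum vertex degree of an $n$-vertex $3$-graph in which some vertex lies in no copy of $F$. The \emph{covering density} of $F$ is
$$
c_1(F)=\lim_{n\to\infty}c_1(n,F)\Big/\binom{n-1}{2}.
$$
Covering sits between the Tur\'an problem, which asks for one copy of $F$, and the tiling problem, which asks for a partition into copies. It arose in work of Han, Zang and Zhao on tilings \cite{HZZ}. Thresholds have since been found in several cases:
\begin{itemize}
\item codegree, for $K_4^{(3)}$, $K_4^{(3)-}$, $K_5^{(3)-}$ and $C_5^{(3)}$ (Falgas-Ravry and Zhao 2016 \cite{FZ});
\item codegree, for long tight cycles (Han, Lo and Sanhueza-Matamala 2017 \cite{HLS});
\item vertex degree, for $K_4^{(3)-}$ (Falgas-Ravry, Markstr\"om and Zhao 2021 \cite{FMZ});
\item vertex degree, for connected $3$-graphs with three edges (Tang, Ma and Hou 2022 \cite{TMH}; Ma, Hou and Yin 2023 \cite{MHY}).
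\end{itemize}
For the tetrahedron $K_4^{(3)}$, Falgas-Ravry, Markstr\"om and Zhao \cite[Theorem~1.3]{FMZ} proved
$$
\frac{19}{27}\le c_1(K_4^{(3)})\le\frac{19}{27}+7.4\times10^{-9},
$$
and conjectured that the lower bound is the true value. Their upper bound comes from a flag algebra computation. We prove the conjectured value, with a linear error term.

\begin{theorem}\label{thm:cover}
For every $n\ge3$,
$$
\frac{19}{54}n^2-O(n)\le c_1(n+1,K_4^{(3)})\le\frac{19}{54}n^2 .
$$
In particular, $c_1(K_4^{(3)})=19/27$.
\end{theorem}

As observed in \cite{FMZ}, this is a question about graphs. The \emph{triangle-degree} $T(x)$ of a vertex $x$ is the number of triangles containing it.

\begin{theorem}\label{thm:graph}
Every graph on $n$ vertices with more than $\frac{19}{54}n^2$ edges has a vertex $x$ with $T(x)>\frac4{27}n^2$. When $54\mid n$, there is a graph with exactly $\frac{19}{54}n^2$ edges in which $T(x)=\frac4{27}n^2$ for every $x$.
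\end{theorem}

The graph in the second sentence is the construction of \cite{FMZ}, and we call it the \emph{candidate graph}. Start from the complete tripartite graph with parts of size $n/3$, and put an $n/27$-regular bipartite graph inside each part. It has $n^2/3+n^2/54$ edges, and each neighborhood spans $n^2/9+n^2/81+2n^2/81$ edges.

The least possible \emph{average} triangle-degree at each edge density was found by Razborov \cite{Razborov}, with later proofs and extensions by Nikiforov \cite{Nikiforov} and Reiher \cite{Reiher}. At density $19/27$ it is about $0.2940\binom n2$. This falls short of $\frac8{27}\binom n2\approx0.2963\binom n2$, so Theorem~\ref{thm:graph} cannot follow from counting triangles alone. A formula for the least \emph{maximum} triangle-degree at every density is conjectured in \cite{FMZ}. We settle the density that governs the tetrahedron and make no claim about the others.

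\begin{lemma}\label{lem:reduce}
Theorem~\ref{thm:graph} implies Theorem~\ref{thm:cover}.
\end{lemma}

\begin{proof}
This is the reduction of \cite{FMZ}. Let $\mathcal H$ be a $3$-graph on $n+1$ vertices, let $x_0$ lie in no tetrahedron, and let $G$ be the link graph of $x_0$. No triangle of $G$ is an edge of $\mathcal H$, so $\deg_{\mathcal H}(x)\le\binom n2-T(x)$ for $x\in V(G)$. If $\deg_{\mathcal H}(x_0)=e(G)>\frac{19}{54}n^2$, then Theorem~\ref{thm:graph} gives a vertex of degree less than $\frac12n^2-\frac4{27}n^2=\frac{19}{54}n^2$.

For the lower bound with $54\mid n$, let the link of $x_0$ be the candidate graph $G$, and add all triples of $V(G)$ that are not triangles. Then $x_0$ is uncovered and every degree is $\frac{19}{54}n^2-O(n)$. For other $n$, delete at most $53$ vertices of $G$ from a larger example.
\end{proof}

We work with weights chosen so that the candidate graph has integer parameters. A \emph{weighted graph} is a finite simple graph with positive vertex weights of total $27$. For a set $Y$ of vertices, $|Y|$ is its weight, and $\int_Y\phi$ is the weighted sum of $\phi$ over $Y$. Let $S_x$ be the set of vertices not adjacent to $x$, so that $x\in S_x$, and define $v(x)$ by
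$$
|S_x|=8+v(x).
$$
Thus $v\equiv0$ in the candidate graph. The quantity $m(Y,Z)=\int_{z\in Y}|S_z\cap Z|$ measures the non-adjacent pairs in $Y\times Z$ and is symmetric in $Y$ and $Z$. With $V$ the vertex set, put
\begin{equation}\label{eq:g}
g(Y)=m(Y,V\setminus Y)+\int_Yv=\int_{z\in Y}\bigl(8+2v(z)-|S_z\cap Y|\bigr),
\qquad
\Gamma(a)=7+30a-a^2 .
\end{equation}
The rest of the paper proves the following statement.

\begin{theorem}\label{thm:weighted}
Suppose that a weighted graph satisfies $g(S_x)\le\Gamma(v(x))$ for every vertex $x$, and that $\int_Vv\ge-0.001$. Then $\int_Vv\ge0$.
\end{theorem}

\begin{lemma}
Theorem~\ref{thm:weighted} implies Theorem~\ref{thm:graph}.
\end{lemma}

\begin{proof}
Suppose that $e(G)>\frac{19}{54}n^2$ and $T(x)\le\frac4{27}n^2$ for all $x$. Replacing every vertex by $k$ twins multiplies the number of edges and all triangle-degrees by $k^2$, so we may assume $n\ge1300$. After deleting edges we may also assume $e(G)\le\frac{19}{54}n^2+1$. Give each vertex weight $27/n$. Then
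$$
\int_Vv=513-1458\,e(G)/n^2\in[-0.001,0).
$$
Let $S=S_x$. Exactly $e(G)-T(x)>\frac{11}{54}n^2$ edges meet $S$. Counting them as weighted ordered pairs gives
$$
297\le2\int_S(19-v)-\bigl(|S|^2-m(S,S)\bigr)=46|S|-|S|^2-g(S).
$$
With $|S|=8+v(x)$ this is $g(S_x)\le\Gamma(v(x))$, which contradicts Theorem~\ref{thm:weighted}.
\end{proof}

\subsection{Strategy and outline}

The plan of the proof resembles that of Blekherman and Raymond's determination of the lower boundary of the $\{K_2,K_p,K_q\}$-profile \cite{BR}, which builds on \cite{Razborov,Nikiforov,Reiher}. They derive first-order conditions from an extremal choice and turn these into an inequality in each vertex link. They then average a separating inequality that is tight at the links of the candidate graph. They also replace an awkward boundary by a smooth function that touches it from below. Like them, we average a pointwise link inequality, and the other steps have loose analogues here.

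In our problem every vertex carries its own constraint, and we have no formula for the corresponding Lagrange multipliers. We therefore leave the graph fixed and optimize over the choice of three vertices. Choosing vertices greedily and splitting off their non-neighborhoods is an old device; see for instance \cite{BN} and, in the complement, \cite{Chase}.

\begin{itemize}
\item In Section~\ref{sec:centers} we choose three \emph{centers} by minimizing a penalized degree. We record the resulting first-order conditions and some rough bounds.
\item In Section~\ref{sec:proof} we prove Theorem~\ref{thm:weighted} by averaging, assuming one technical lemma about the common neighbors of the centers.
\item In Section~\ref{sec:link} we derive an inequality for the link of each common neighbor.
\item Section~\ref{sec:comparisons} contains two elementary comparisons, and Section~\ref{sec:technical} uses them to prove the technical lemma.
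\end{itemize}
Decimal constants in formulas are exact, and $x_+=\max(x,0)$.

\section{Choosing three centers}\label{sec:centers}

From now on we fix a counterexample to Theorem~\ref{thm:weighted}, so that $-0.001\le\int_Vv<0$.

\subsection{A few facts about weighted graphs}

For all sets $Y$ and $Z$,
\begin{align}
g(Y)&\ge|Y|(8-|Y|)+2\int_Yv,\label{eq:size}\\
g(Y)+g(Z)&=g(Y\cup Z)+g(Y\cap Z)+2m(Y\setminus Z,Z\setminus Y),\label{eq:sub}\\
g(Y)+g(Z)&\ge g(Y\setminus Z)+g(Z\setminus Y)+2\int_{Y\cap Z}v.\label{eq:posi}
\end{align}
The first follows from \eqref{eq:g}. The other two are the standard submodularity and posimodularity relations for the cut function $Y\mapsto m(Y,V\setminus Y)$, with the additive term $\int_Yv$ included. We also put
$$
d(a)=\Gamma(a)-(8+a)a=7+22a-2a^2 .
$$

\subsection{First-order conditions}

Let $X_0=\emptyset$. For $i=1,2,3$ in turn, choose a vertex $x_i$ that minimizes
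$$
z\longmapsto v(z)+\tfrac15|S_z\cap X_{i-1}| ,
$$
and put $S_i=S_{x_i}$, $v_i=v(x_i)$ and $X_i=X_{i-1}\cup S_i$. Define
$$
P_i=S_i\setminus X_{i-1},\quad Q_i=S_i\cap X_{i-1},\quad q_i=|Q_i|,\quad
\kappa_i=m(P_i,Q_i),\quad \zeta_i=m(P_i,X_{i-1}\setminus S_i).
$$
Write $q$, $\kappa$, $\zeta$ and $\Sigma$ for the sums over $i$ of $q_i$, $\kappa_i$, $\zeta_i$ and $v_i$. The three minima $\mu_i=v_i+q_i/5$ satisfy $v_1=\mu_1\le\mu_2\le\mu_3$. The common neighborhood of the centers is $R=V\setminus X_3$, and
\begin{equation}\label{eq:R}
|R|=3-\Sigma+q .
\end{equation}

\begin{lemma}\label{lem:first}
We have $-0.31\le v_1<0$ and $v\ge v_1$ everywhere. For each $i$ and each vertex $z$,
\begin{align}
v(z)&\ge\mu_i-\tfrac15|S_z\cap X_{i-1}|\ge v_i-\tfrac15|S_z\cap(X_{i-1}\setminus S_i)|,\label{eq:floor}\\
\int_{P_i}v&\ge|P_i|v_i+\tfrac15\bigl(q_i|P_i|-\kappa_i-\zeta_i\bigr)\ge|P_i|v_i-\tfrac15\zeta_i,\label{eq:floorP}\\
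\int_{S_i}v&\ge|S_i|v_i-\tfrac15\zeta_i.\label{eq:floorS}
\end{align}
\end{lemma}

\begin{proof}
The value $v_1$ is the minimum of $v$, so it is negative. Also $\Gamma(v_1)\ge g(S_1)\ge(8+v_1)v_1$, so $d(v_1)\ge0$, which gives $v_1\ge-0.31$. Inequality \eqref{eq:floor} expresses the minimality of $x_i$, and integrating it over $P_i$ gives \eqref{eq:floorP}.

Since $q_i|P_i|-\kappa_i=\int_{z\in Q_i}|P_i\setminus S_z|$, inequality \eqref{eq:floorS} will follow if
$$
v(z)-v_i\ge-\tfrac15|P_i\setminus S_z|\qquad\text{for }z\in Q_i .
$$
This is clear when $v(z)\ge v_i$. Otherwise $|S_z\cap X_{i-1}|+|S_z\cap P_i|\le|S_z|<q_i+|P_i|$. Hence $q_i-|S_z\cap X_{i-1}|\ge-|P_i\setminus S_z|$, and \eqref{eq:floor} applies.
\end{proof}

\subsection{Rough bounds}

\begin{lemma}\label{lem:rough}
For each $i$ we have $-0.31\le v_i\le\mu_i\le0.41$. Moreover,
$$
q\le1.2,\qquad |R|\le4.15,\qquad -0.2\le\Sigma\le0.31,\qquad \Sigma\le\tfrac18+0.015\,\zeta .
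$$
\end{lemma}

\begin{proof}
For $k=1,2$, integrate the first inequality in \eqref{eq:floor}, with $i=k+1$, over $V\setminus X_k$. Using $\int_Vv<0$ and the definition of $g$, we get
\begin{equation}\label{eq:mu}
(27-|X_k|)\,\mu_{k+1}<\tfrac15g(X_k)-\tfrac65\int_{X_k}v .
\end{equation}
Note that $\frac15\Gamma(a)-\frac65(8+a)a=1.4-3.6a-1.4a^2$. The case $k=1$ therefore gives
$$
\mu_2\le0.074-0.19v_1\le0.133 .
$$
In particular $q_2\le5(0.133+0.31)<2.3$, and \eqref{eq:size} gives $g(Q_2)\ge q_2(7.38-q_2)\ge5q_2$.

Put $s=v_1+v_2$ and $s'=v_1+\mu_2=s+q_2/5$. By \eqref{eq:sub} and \eqref{eq:floorP},
$$
g(X_2)\le\Gamma(v_1)+\Gamma(v_2)-5q_2-2\zeta_2,\qquad
\int_{X_2}v\ge|S_1|v_1+|S_2|v_2-0.133q_2-\tfrac15\zeta_2 .
$$
Thus \eqref{eq:mu} with $k=2$ yields
$$
(11-s+q_2)\,\mu_3\le2.8-3.6s-0.7s^2-0.8q_2\le2.8-3.6s'-0.7s^2 .
$$
As $0.7s^2+3.19s+1.71\ge0$ for $s\ge-0.62$, it follows that $\mu_3\le0.41$. As $s'\le0.074+0.81v_1$ and $(11-s')(0.256-0.3s')>2.8-3.6s'$, it also follows that $\mu_3\le0.256-0.3s'$. Hence
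\begin{equation}\label{eq:Sigma}
\Sigma+\tfrac15q=s'+\mu_3\le0.31+0.56v_1 .
\end{equation}
This gives $\Sigma\le0.31$. Since $\Sigma\ge3v_1$, it also gives $q\le5.34$.

Two applications of \eqref{eq:sub} give $21+30\Sigma\ge\sum_ig(S_i)\ge g(X_3)+g(Q_2)+g(Q_3)$. By \eqref{eq:size},
$$
g(X_3)=\int_Vv-2\int_Rv+g(R)\ge|R|(8-|R|)-0.001,\qquad g(Q_2)+g(Q_3)\ge q(7.38-q).
$$
So $\Phi(\Sigma,q)\le0$, where
$$
\Phi(x,q)=(3-x+q)(5+x-q)+q(7.38-q)-21.001-30x .
$$
The function $\Phi$ decreases in $x$ for $x\ge-2$ and $q\le5.34$. Now
\begin{align*}
\Phi(0.31-q/5,\,q)&=-16.0171+16.524q-2.44q^2>0 &&\text{for }1.2\le q\le5.34,\\
\Phi(q-1.15,\,q)&=29.4765-22.62q-q^2>0 &&\text{for }0\le q\le1.2,\\
\Phi(-0.2,\,q)&=0.359+8.98q-2q^2>0 &&\text{for }0\le q\le1.2 .
\end{align*}
The first line and \eqref{eq:Sigma} give $q\le1.2$. The second and \eqref{eq:R} give $|R|\le4.15$. The third gives $\Sigma\ge-0.2$.

For the last bound we may assume $\Sigma>0$. By \eqref{eq:floorP} and \eqref{eq:R},
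$$
0>\int_Vv\ge\sum_i|P_i|v_i-\tfrac15\zeta+|R|v_1\ge8\Sigma+3v_1-0.72q-\tfrac15\zeta .
$$
Adding $5.4$ times \eqref{eq:Sigma} gives $13.4\,\Sigma\le1.674+\zeta/5$, which suffices.
\end{proof}

\section{The proof of Theorem~\ref{thm:weighted}}\label{sec:proof}

\subsection{The multipliers}

For $-0.31\le a\le0.41$, put
$$
\alpha(a)=\frac{2-a}{7-2.5a-3.4a^2}.
$$
We use $\alpha(v_i)$ as the multiplier of the constraint at the center $x_i$.

\begin{lemma}\label{lem:alpha}
On this interval, $0.282\le\alpha(a)\le0.311$ and $(8+a)a-\alpha(a)d(a)\ge2a-2$.
\end{lemma}

\begin{proof}
After clearing the positive denominator, the three assertions become
\begin{gather*}
0.026-0.295a+0.9588a^2\ge0,\qquad 0.177+0.2225a-1.0574a^2\ge0,\\
a^2\,(11.2-24.9a-3.4a^2)\ge0 .
\end{gather*}
The first quadratic has negative discriminant. The second quadratic and the bracket in the third assertion are concave and are positive at both endpoints.
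\end{proof}

\subsection{The technical lemma and the idea behind it}

Define the \emph{charge} of a vertex $y\in R$ by
$$
\chi(y)=v(y)+\sum_{i=1}^3\alpha(v_i)\,|S_y\cap S_i| .
$$
In the candidate graph the centers lie in different parts, $q=\zeta=0$, and $R$ consists of three sets of weight $1$. Each $y\in R$ has $v(y)=0$ and shares weight $7$ of its non-neighbors with one center, so $\chi(y)=\frac27\cdot7=2$.

In another graph, $y$ might reduce its overlap with the sets $S_i$ by having more non-neighbors inside $R$. The constraints at $y$ and at the centers then force $v(y)$ upward. The next lemma says that this trade does not pay, up to errors that vanish when $q=\zeta=0$. It is proved in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:technical}
Every $y\in R$ satisfies $\chi(y)\ge2-0.77q-0.066\zeta$.
\end{lemma}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
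The sets $R$, $X_3\setminus X_i$ and $X_{i-1}\setminus S_i$ partition $V\setminus S_i$. By the constraint at $x_i$ and \eqref{eq:floorS},
$$
d(v_i)\ge g(S_i)-|S_i|v_i\ge m(S_i,R)+m(P_i,X_3\setminus X_i)+\tfrac45\zeta_i .
$$
By symmetry of $m$, we have $\sum_im(P_i,X_3\setminus X_i)=\sum_im(P_i,X_{i-1})=\kappa+\zeta$. Multiplying by $\alpha(v_i)$ and summing gives
$$
\sum_i\alpha(v_i)d(v_i)\ge\int_R(\chi-v)+0.282\,(\kappa+1.8\zeta).
$$
Combine this with the first inequality in \eqref{eq:floorP}:
$$
\int_Vv\ge\sum_i\bigl((8+v_i)v_i-\alpha(v_i)d(v_i)\bigr)+\sum_iq_i\bigl(\tfrac15|P_i|-v_i\bigr)+\int_R\chi+0.3\zeta .
$$
By Lemma~\ref{lem:alpha} and \eqref{eq:R}, the first sum is at least $2\Sigma-6=2q-2|R|$. By Lemma~\ref{lem:rough},
$$
2+\tfrac15|P_i|-v_i=3.6-0.8\mu_i-0.04q_i\ge3.22 .
$$
Lemma~\ref{lem:technical} and $|R|\le4.15$ now give
$$
\int_Vv\ge\int_R(\chi-2)+3.22q+0.3\zeta\ge-4.15\,(0.77q+0.066\zeta)+3.22q+0.3\zeta\ge0,
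$$
a contradiction.
\end{proof}

\section{An inequality in each link}\label{sec:link}

For $y\in R$, put
$$
\nu(y)=|S_y\cap R|,\qquad \nu^*(y)=\min\{\nu(y),\,3-\Sigma\}.
$$
Then $\nu^*(y)\le3.2$ and $0\le\nu(y)-\nu^*(y)\le q$. We compare $v(y)$ with the parabola
$$
\psi(\nu)=\frac{\nu(8-\nu)-7}{21}=\frac{(\nu-1)(7-\nu)}{21},
$$
which is increasing on $[0,4]$ with slope less than $1/2$. It plays the role of the smooth supporting function. When $v$ is constant, \eqref{eq:pair} below leads to the boundary curve $d(v)=\nu(8+v-\nu)$, and $\psi$ touches that curve from below at the candidate's point $(\nu,v)=(1,0)$.

Define
$$
\sigma_0=0.37q+0.05\zeta,\qquad
\sigma=\max\Bigl\{\sigma_0,\ \max_{y\in R}\bigl(\psi(\nu^*(y))-v(y)\bigr)\Bigr\}.
$$
Thus $v(y)\ge\psi(\nu^*(y))-\sigma$ on $R$. We will eventually show that $\sigma=\sigma_0$.

Fix $y\in R$, and abbreviate $\nu=\nu(y)$ and $\nu^*=\nu^*(y)$. Choose $i$ to maximize $c=|S_y\cap S_i|$, let $j,l$ be the other two indices, and put
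\begin{gather*}
a=v_i,\qquad B=S_y\setminus S_i,\qquad t=|B|=8+v(y)-c,\qquad f=t-\nu,\\
c_j=|B\cap S_j|,\qquad c_l=|(B\setminus S_j)\cap S_l| .
\end{gather*}
Then $c_j+c_l=f$ and $c_j,c_l\le c$. By \eqref{eq:floor},
\begin{equation}\label{eq:afloor}
a\le v(y)+f/5 .
\end{equation}
Finally, let
$$
H(t,a,w)=t(8-t)-7-a(3+t-a)-(19-a-t)w .
$$

\begin{lemma}\label{lem:link}
For every $\omega\in[0,1]$,
$$
H(t,a,v(y))+\nu\bigl(\psi(\nu^*)-\sigma\bigr)-0.31f+\omega\bigl(\nu f+c_jc_l-7-11\Sigma+11a\bigr)\le\tfrac15\zeta .
$$
\end{lemma}

\begin{proof}
Let $Y$ be any set, let $k\in\{1,2,3\}$, and put $x=|Y\cap S_k|$. Apply \eqref{eq:posi} to $Y$ and $S_k$, and then \eqref{eq:size} to $S_k\setminus Y$. This gives
$$
g(Y)+\Gamma(v_k)\ge g(Y\setminus S_k)+(8+v_k-x)(x-v_k)+2\int_{S_k}v .
$$
By \eqref{eq:floorS}, it follows that
\begin{equation}\label{eq:peel}
g(Y)\ge g(Y\setminus S_k)+x(8+2v_k-x)-d(v_k)-\tfrac25\zeta_k .
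\end{equation}
Take $Y=S_y$ and $k=i$, and use $g(S_y)\le\Gamma(v(y))$ and $c=8+v(y)-t$. Expanding and halving gives
\begin{equation}\label{eq:pair}
H(t,a,v(y))+\tfrac12\bigl(g(B)-t(8-t)\bigr)\le\tfrac15\zeta_i .
\end{equation}

Let $B_0=S_y\cap R$, so $|B_0|=\nu$. We claim that every $z\in B_0$ satisfies
$$
2v(z)-|S_z\cap B_0|\ge2\bigl(\psi(\nu^*)-\sigma\bigr)-\nu .
$$
If $\nu^*(z)\ge\nu^*$, this holds because $\psi$ is increasing. Otherwise $|S_z\cap B_0|\le\nu(z)=\nu^*(z)<\nu^*$, and it holds because $2\psi(x)-x$ is decreasing. By \eqref{eq:g}, therefore,
\begin{equation}\label{eq:B0}
g(B_0)\ge\nu(8-\nu)+2\nu\bigl(\psi(\nu^*)-\sigma\bigr).
\end{equation}

We now bound $g(B)$ in two ways. First, \eqref{eq:g} and $v\ge-0.31$ give
$$
g(B)\ge g(B_0)-\nu f+f(7.38-t).
$$
Second, we apply \eqref{eq:peel} with $k=j$ and then with $k=l$. Since $d(v_j)+d(v_l)\le14+22(\Sigma-a)$, we get
$$
g(B)\ge g(B_0)+f(7.38-f)+2c_jc_l-14-22(\Sigma-a)-\tfrac25(\zeta_j+\zeta_l).
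$$
Combine the two bounds with weights $1-\omega$ and $\omega$, and substitute the result and \eqref{eq:B0} into \eqref{eq:pair}.
\end{proof}

\section{Two comparisons for the link inequality}\label{sec:comparisons}

The argument splits at $t=4$. For small $t$, most non-neighbors of $y$ are shared with one center, and $\omega=0$ suffices. For large $t$ we need all three centers. In this section $a,\nu,t,w$ are real numbers with $-0.31\le a\le0.41$ and $0\le\nu\le\min\{t,3.2\}$, and $f=t-\nu$.

\begin{lemma}[Small-$t$ comparison]\label{lem:small}
Let $t\le4$ and $w\ge a$, and put $\Theta=H(t,a,w)+\nu\psi(\nu)+2.6f$.
\begin{enumerate}
\item[(i)] If $w=\psi(\nu)+f/5$, then $\Theta\ge0$.
\item[(ii)] If $(1+\alpha(a))w+\alpha(a)(8-t)<2$, then $\Theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $p=\psi(\nu)$. For $x\le w$ we have $\partial_xH(t,x,w)\le3w-3-t<0$, because $w\le3/7+t/5$. Hence
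$$
H(t,a,w)\ge H(t,w,w)=t(8-t)-7-22w+2w^2 .
$$
Since $t(8-t)-7=21p+f(8-t-\nu)$ and $t\le4$, this gives
$$
\Theta\ge p(\nu-1+2p)+f\,(2.2-\nu+0.8p).
$$
The first term is nonnegative, as $p$ has the sign of $\nu-1$. The second bracket is concave in $\nu$ and positive at $\nu=0$ and $\nu=2.4$. This settles $\nu\le2.4$. For $\nu\ge2.4$ we have $p\ge0.306$. The first term is then greater than $0.61$, while the second is at least $-(4-\nu)(\nu-2.44)_+\ge-0.6084$.

(ii) Write $\alpha=\alpha(a)$ and $t_a=1+3.5a+3.4a^2$, so that $0<t_a<3.2$. By the definition of $\alpha$, the hypothesis says $(1+\alpha)(w-a)<\alpha(t-t_a)$. Since $w\ge a$ and $\alpha/(1+\alpha)\le0.238$, we obtain
$$
t>t_a\qquad\text{and}\qquad w<a+0.238(t-t_a).
$$
The derivative of $x\psi(x)$ is at most $0.7$, and $f\ge(t-3.2)_+$. Therefore $\Theta>K(t)+1.9(t-3.2)_+$, where
$$
K(x)=(21+x)\psi(x)-a(3+x-a)-(19-a-x)\bigl(a+0.238(x-t_a)\bigr).
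$$
For $x\ge0$ we have $K''\le-2+\frac{16}{21}+0.476<0$. So it is enough to check the points $t_a$, $3.2$ and $4$.

With $u=3.5+3.4a\in(0,4.9)$,
$$
21K(t_a)=a^2\,(490.8-16u^2-au^3)\ge0 .
$$
Expanding at the other two points, and using $a^3\le0.41a^2$, gives
\begin{align*}
K(3.2)&\ge1.36-8.315a+13.6a^2,\\
K(4)+1.52&\ge1.52-8.791a+12.97a^2 .
\end{align*}
Both quadratics have negative discriminant.
\end{proof}

For large $t$ we compare with the line
$$
L(\nu)=0.22\nu-0.195 .
$$
It lies above $\psi$, since $L-\psi$ is a quadratic with positive leading coefficient and negative discriminant.

\begin{lemma}[Large-$t$ comparison]\label{lem:large}
Let $4\le t\le\min\{7.06,\ 5.21+0.64\nu\}$, and put $b=8+L(\nu)-t$. Then there is $\omega\in[0.6,0.8]$ for which
$$
\Theta_\omega:=H(t,a,L(\nu))+\nu\psi(\nu)-0.31f+\omega\Bigl(\nu f+b(f-b)_+-7-11\min\{\tfrac18,\,3-\nu\}+11a\Bigr)
$$
is positive.
\end{lemma}

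\begin{proof}
Fix $t$, $a$ and $\omega\ge0.6$. We first show that $\Theta_\omega$ increases with $\nu$ on $[2.875,3.2]$. There the first three terms have total derivative at least $-3.37+0.64+0.31=-2.42$. When $f>b$ we have $b<2.79$, so the derivative of $b(f-b)_+$ is at least $-1.22\cdot2.79>-3.41$. The bracket thus has derivative at least $t-2\nu+11-3.41\ge5.19$, and $0.6\cdot5.19>2.42$.

We may therefore assume $\nu\le2.875$. The point $(\nu,t)$ then lies in one of the three convex polygons whose vertices are listed in Table~\ref{tab:values}.

The terms of $\Theta_\omega$ involving $a$ are $a^2+ka\ge-k^2/4$, where $k=11\omega-3-t+L(\nu)$. Also $b>0$, so $b(f-b)_+\ge\varepsilon b(f-b)$ for $\varepsilon\in\{0,1\}$. Hence $\Theta_\omega\ge\Xi(\nu,t)$, where
$$
\Xi=t(8-t)-7-(19-t)L(\nu)+\nu\psi(\nu)-0.31f+\omega\bigl(\nu f+\varepsilon b(f-b)-8.375\bigr)-\tfrac14k^2 .
$$
Its second derivatives satisfy
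$$
\Xi_{tt}=-2.5-4\omega\varepsilon,\qquad
\Xi_{t\nu}=0.33+\omega+1.66\,\omega\varepsilon,\qquad
\Xi_{\nu\nu}\le0.74-2\omega-0.53\,\omega\varepsilon .
$$
For each pair $(\omega,\varepsilon)$ in the table the Hessian is negative definite, so $\Xi$ is concave. It is positive at all vertices of the corresponding polygon, and hence throughout that polygon.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccll}
\toprule
$\omega$ & $\varepsilon$ & vertices $(\nu,t)$ & lower bounds for $\Xi$\\
\midrule
$0.6$ & $0$ & $(0,4)$, $(0,5)$, $(2.875,4)$, $(2.875,5)$ & $5.57$, $3.51$, $0.06$, $0.68$\\
$0.75$ & $0$ & $(0,5)$, $(0,5.65)$, $(2.875,5)$, $(2.875,5.65)$ & $2.89$, $0.75$, $0.45$, $0.33$\\
$0.8$ & $1$ & $(0.6,5.65)$, $(2.875,5.65)$, $(2.875,7.06)$ & $6.25$, $0.20$, $0.02$\\
\bottomrule
\end{tabular}
\medskip
\caption{The three polygons in the proof of Lemma~\ref{lem:large}.}
\label{tab:values}
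\end{table}

\section{Proof of the technical lemma}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:technical}]
Fix $y\in R$ and keep the notation of Section~\ref{sec:link}. Put
$$
h=\nu-\nu^*\in[0,q],\qquad f^*=t-\nu^*=f+h .
$$
If $h>0$, then $\nu^*=3-\Sigma\ge2.69$, and so $\psi(\nu^*)\ge0.34$. In all cases, therefore,
\begin{equation}\label{eq:star}
\nu\psi(\nu^*)-0.31f\ge\nu^*\psi(\nu^*)-0.31f^*+0.65h .
\end{equation}

\medskip
\emph{Step 1: if $t\ge4$, then}
\begin{equation}\label{eq:above}
v(y)+\sigma>L(\nu^*).
\end{equation}
Suppose not. Since $3c\ge8+v(y)-\nu$, we have $t\le\frac23\bigl(8+L(\nu^*)\bigr)+\frac13\nu$. With $\nu^*\le3.2$ and $\nu\le4.15$, this gives $t\le7.06$. It also gives
$$
t\le5.21+0.48\nu^*+h/3\le5.21+0.64\nu^*,
$$
because $h\le1.2$, and $h>0$ only when $\nu^*\ge2.69$. So Lemma~\ref{lem:large} applies to $(a,\nu^*,t)$. Let $\omega\le0.8$, $b$ and $\Theta_\omega>0$ be as in that lemma.

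We have $c_j,c_l\le c\le b$, so $(b-c_j)(b-c_l)\ge0$. Hence
$$
c_jc_l\ge b(f-b)_+\ge b(f^*-b)_+-hf^* .
$$
Since $\nu f=\nu^*f^*+hf^*-h\nu$, it follows that
$$
\nu f+c_jc_l\ge\nu^*f^*+b(f^*-b)_+-4.15h .
$$
By Lemma~\ref{lem:rough} and the definition of $\nu^*$, we have $\Sigma\le\min\{\frac18,3-\nu^*\}+0.015\zeta$. Finally, $19-a-t-\nu\ge7.38$, so
$$
H(t,a,v(y))-\nu\sigma\ge H(t,a,L(\nu^*))+7.38\sigma .
$$
Substituting these estimates and \eqref{eq:star} into Lemma~\ref{lem:link} gives
$$
\Theta_\omega\le(0.8\cdot4.15-0.65)h+(0.2+0.8\cdot11\cdot0.015)\zeta-7.38\sigma
\le2.67q+0.332\zeta-7.38\sigma_0\le0 .
$$
This contradiction proves \eqref{eq:above}.

\medskip
\emph{Step 2: if $t<4$, then $w=v(y)+\sigma+f^*/5$ satisfies $w\ge a$ and}
\begin{equation}\label{eq:smallt}
H(t,a,w)+\nu^*\psi(\nu^*)+2.6f^*\le-10(\sigma-\sigma_0).
\end{equation}
The inequality $w\ge a$ follows from \eqref{eq:afloor}. Here $19-a-t\ge14.59$ and $\nu<4$, so
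$$
H(t,a,v(y))-\nu\sigma\ge H(t,a,w)+2.91f^*+10\sigma .
$$
Now use Lemma~\ref{lem:link} with $\omega=0$, together with \eqref{eq:star} and $\zeta/5\le10\sigma_0$.

\medskip
\emph{Step 3: $\sigma=\sigma_0$.}
If $\sigma>\sigma_0$, then some $y\in R$ has $v(y)+\sigma=\psi(\nu^*)$. Since $\psi\le L$, Step~1 shows that $t<4$ for this vertex. Then $w=\psi(\nu^*)+f^*/5$, and \eqref{eq:smallt} contradicts Lemma~\ref{lem:small}(i).

\medskip
\emph{Step 4: the charge.}
Let $y\in R$ be arbitrary. If $t\ge4$, then \eqref{eq:above} gives
\begin{align*}
\chi(y)\ge v(y)+0.282\,(8+v(y)-\nu)
&\ge1.282\bigl(L(\nu^*)-\sigma\bigr)+0.282\,(8-\nu^*-q)\\
&\ge2-1.282\sigma-0.282q .
\end{align*}
If $t<4$, write $\alpha=\alpha(a)$. By \eqref{eq:smallt} and Lemma~\ref{lem:small}(ii), we have $(1+\alpha)w+\alpha(8-t)\ge2$. Since $0.282\ge(1+\alpha)/5$,
\begin{align*}
\chi(y)\ge v(y)+\alpha c+0.282f
&\ge(1+\alpha)(w-\sigma)+\alpha(8-t)-0.282h\\
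&\ge2-1.311\sigma-0.282q .
\end{align*}
In both cases, $\sigma=0.37q+0.05\zeta$ yields $\chi(y)\ge2-0.77q-0.066\zeta$.
\end{proof}

\section*{Declaration on the use of AI}
This paper was written by an AI system. Its proofs do not rely on any computer calculation.

\end{document}
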